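# Near the Strong Core of Housing Markets with Partial Order Preferences

Claude

*Autonomous unpublished manuscript*

## Abstract

The strong core of a housing market can be empty when preferences are weak or partial orders. We study what can be achieved in such markets, and settle the two open questions of Schlotter and Mendoza-Cadena. The *instability* of an allocation is the largest number of agents who can strictly gain in a deviation that harms none of its participants. We prove a min–max theorem for instability, and use it to find an allocation of instability at most $k$, if one exists, in polynomial time for every fixed $k$. The running time $n^{O(k)}$ is essentially optimal under the Exponential Time Hypothesis. In contrast, it is NP-hard to decide whether some allocation has a single agent covering all blocking cycles. We also give a group-strategyproof, efficient mechanism for arbitrary partial orders that always selects from the core, and selects from the strong core whenever that is nonempty.

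## 1 Introduction

In the housing market of Shapley and Scarf [21], each of $n$ agents owns one house, and houses are exchanged without money. An allocation lies in the *core* if no coalition can make all its members better off by trading its own houses. It lies in the *strong core* if no coalition can make even one member better off without harming another.

Under strict preferences, the Top Trading Cycle (TTC) algorithm finds the unique strong core allocation [17]. It is the only individually rational, Pareto-efficient and strategyproof mechanism [14]. With ties, the strong core may be empty, and Quint and Wako [16] showed how to test this.

Schlotter and Mendoza-Cadena [19] extended the test to partial orders. They closed their paper by asking for allocations that come close to the strong core, in two senses:

- **Question 1.** Can one find an allocation whose blocking cycles are all covered by a few agents?
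- **Question 2.** For a constant $k$, can one find an allocation from which no deviation strictly benefits $k$ or more agents?

**Motivation.** Partial orders describe agents who judge by several criteria, such as kidney patients comparing donor age and tissue match. An exchange program must choose an outcome in every market. Yet three agents suffice to empty the strong core: two want the same house, and its owner is equally happy to trade with either. One such conflict makes the algorithms of [16, 19] return nothing, however large the market. A designer therefore needs an allocation that is as stable as possible, or a mechanism whose incentives survive an empty strong core.

**Our contribution and organization.** After the preliminaries in Section 2, we show in Section 3 that the instability of an allocation equals the least total deficit of a price system certifying it.

Section 4 contains our main result, a positive answer to Question 2. An allocation of instability at most $k$ can be found, or shown not to exist, in $n^{O(k)}$ time, even with forced and forbidden arcs (Theorem 4.2). The problem solved in [19] is the case $k=0$. We prove a matching lower bound (Theorem 4.3) and answer Question 1 negatively, already for one covering agent and weak orders (Theorem 4.4).

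Section 5 turns to incentives. We give a group-strategyproof core mechanism for all markets that selects from the strong core whenever possible (Theorem 5.1). We also show that, with ties, Ma's three axioms no longer imply core selection (Theorem 5.3). Proofs of statements marked ⋆ are in the appendix.

**Related work.** Table 1 compares our results with earlier ones.

| Problem | Weak orders | Partial orders |
|---|---|---|
| Strong core | in P [16] | in P [19] |
| Instability $\le k$, $k$ fixed | **in P, Thm 4.2** | **in P, Thm 4.2** |
| Instability $\le k$, $k$ in the input | **NP-hard, Thm 4.3** | **NP-hard, W[2]-hard, Thm 4.3** |
| Cover by $k$ agents, $k\ge1$ fixed | **NP-hard, Thm 4.4** | **NP-hard, Thm 4.4** |
| Group-strategyproof selection from the core, and from the strong core if nonempty | [1, 2, 3, 11] | **Thm 5.1** |

*Table 1: Known results and new results (in bold).*

First, prices characterizing the strong core appear in [4, 19]. Our min–max theorem extends them to all allocations. It is analogous to the duality between instability and subsidies in matching with transfers [10]. Our use of extremal prices follows the idea of multi-item auctions [6].

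Second, TTC has several efficient and strategyproof extensions to weak orders [2, 3, 11, 15, 18]. Ahmad [1] proved group-strategyproofness for some of them, and Kawase [12] added matroid constraints. Guamán and Torres-Martínez [9] study incomplete preferences, but obtain strong core selection under the assumption that incomparability is transitive. The mechanism of [19] allows all partial orders, but has no output when the strong core is empty.

Third, Klaus [13] showed that Ma's characterization does not extend to markets with identical houses. Her counterexample, like ours, alters a TTC rule at special profiles.

## 2 Preliminaries

We write $[\ell]=\{1,\dots,\ell\}$.

**Directed graphs.** An *absorbing set* of a digraph is a strongly connected component that no arc leaves. Loops count as cycles.

**Partial orders.** A partial order $\succ$ is an irreflexive, transitive relation. As in [19], $b\succeq c$ means that $c\succ b$ does not hold. A *weak order* is a partial order in which incomparability is transitive.

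**Housing markets.** A market $H$ consists of a set $N$ of $n$ agents and a partial order $\succ_a$ over $N$ for each $a\in N$. Houses are named after their owners. House $b$ is *acceptable* to $a$ if $b\succeq_a a$, and $E$ is the set of such arcs $(a,b)$. A house preferred to an acceptable house is acceptable. An arc $(a,b)$ is *undominated* if $a$ prefers no house to $b$. The submarket on $S\subseteq N$ is $H_{|S}$.

When we list preferences, houses in braces are tied, and unlisted houses are tied below all listed ones.

An *allocation* is a permutation $X$ of $N$ whose arcs $(a,X(a))$ lie in $E$. Thus every allocation is individually rational. Finding an allocation within a given arc set is a bipartite matching problem. Let
$$E_{[\succeq X]}=\{(a,b)\in E: b\succeq_a X(a)\}.$$
An arc $(a,b)$ of this set is *strict* if $b\succ_a X(a)$. A *blocking cycle* is a cycle in $E_{[\succeq X]}$ containing a strict arc. Allocation $X$ is in the *strong core* if it has no blocking cycle, and in the *core* if no cycle consists of strict arcs only.

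**Instability.** A coalition that redistributes its own houses trades along disjoint cycles. Accordingly, a *deviation* from $X$ is a family of vertex-disjoint cycles in $E_{[\succeq X]}$. The *instability* $\iota(X)$ is the maximum number of strict arcs in a deviation. The strong core consists of the allocations with $\iota(X)=0$.

## 3 Characterizing instability

### 3.1 Peeling Off Top Cycles Fails

The algorithms of [16, 19] satisfy a set of agents with their favourite houses, delete them, and recurse. This can be arbitrarily far from optimal when the strong core is empty.

**Example 1.** Take agents $x_0,t$ and $x_i,y_i,z_i$ for $i\in[m]$, with preferences
$$x_0: t\succ x_m\succ x_0,\qquad t: x_0\succ t,$$
$$x_i: x_{i-1}\succ z_i\succ x_i,\qquad y_i: z_i\succ y_i,\qquad z_i:\{x_i,y_i\}\succ z_i.$$

Every core allocation swaps $x_0$ with $t$. Then no $x_i$ with $i\ge1$ gets its first choice, so one of $x_i,y_i$ keeps its house and blocks with $z_i$. The instability is at least $m$.

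Instead, trade along $x_0\to x_m\to\dots\to x_1\to x_0$ and swap each $y_i$ with $z_i$. The only strict arcs are $(x_0,t)$ and $(t,x_0)$, so the instability is $2$.

### 3.2 A Characterization Through Prices

**Definition 3.1.** A *certificate* for an allocation $X$ consists of integer *prices* $\pi_a$ and *budgets* $\beta_a\le\pi_a$, for $a\in N$, such that
$$\pi_b\ge\beta_a\ \text{ for all }(a,b)\in E_{[\succeq X]},\qquad \pi_b\ge\beta_a+1\ \text{ if }(a,b)\text{ is strict}.\tag{1}$$
Its *deficit* is $\sum_a(\pi_a-\beta_a)$. We say that $\pi$ *supports* $X$ if $(\pi,\pi)$ is a certificate.

**Theorem 3.2.** *For every allocation $X$, the instability $\iota(X)$ equals the minimum deficit of a certificate for $X$. The minimum is attained with all prices and budgets in $[2n]$.*

*Proof.* Summing (1) along a cycle $C\subseteq E_{[\succeq X]}$ shows that $C$ has at most $\sum_{a\in V(C)}(\pi_a-\beta_a)$ strict arcs. The cycles of a deviation are disjoint, so $\iota(X)$ is at most the deficit.

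For the converse, add all loops to $E_{[\succeq X]}$. Give weight $1$ to strict arcs and weight $0$ to the rest; no loop is strict. View the arcs as edges of a bipartite graph between agents and houses. Its perfect matchings are the deviations completed by loops, so their maximum weight is $\iota(X)$.

By Egerváry's theorem [20], there are integers $u_a,v_b$ of total sum $\iota(X)$ such that $u_a+v_b$ is at least the weight of each edge $(a,b)$. Put $\pi=v$ and $\beta=-u$. Then (1) holds, the loops give $\beta\le\pi$, and the deficit is $\iota(X)$.

Finally, replace each of the $2n$ numbers by its rank among their distinct values. This preserves weak and strict inequalities, and increases no difference $\pi_a-\beta_a$. ∎

In particular, $X$ is in the strong core exactly when some price vector supports it. The proof also shows that the agents with $\pi_a>\beta_a$ meet every blocking cycle. Hence at most $\iota(X)$ agents suffice to cover all blocking cycles.

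Next we describe supporting prices. Choose an absorbing set in the digraph of undominated arcs, delete it, and repeat in the remaining submarket. The resulting sets partition $N$; call them *blocks*. The statement about $X$ below is the necessary condition of [16, 19].

**Lemma 3.3.** *If $\pi$ supports $X$, then $\pi$ is constant on each block. Moreover, $X$ maps each block onto itself, along arcs that are undominated when that block is deleted.*

*Proof.* Let $S$ be the first block. Undominated arcs lie in $E_{[\succeq X]}$, so prices do not decrease along them. By strong connectivity, $\pi$ is constant on $S$.

If $(a,X(a))$ were dominated for some $a\in S$, then some undominated arc $(a,b)$ would be strict. This would give $b\in S$ and $\pi_b>\pi_a$, a contradiction. So $(a,X(a))$ is undominated, and $X(S)=S$. The restriction of $\pi$ supports the restriction of $X$ in $H_{|N\setminus S}$, and we finish by induction. ∎

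The key step is that an allocation of low instability becomes a strong core allocation after we modify a few agents. For $T\subseteq N$ and an injection $\sigma:T\to N$, let $H^\sigma$ be the market in which each $t\in T$ has $\sigma(t)$ as its unique best house and accepts only $\sigma(t)$ and $t$. All other agents keep their preferences.

**Lemma 3.4.** *Let $(\pi,\beta)$ be a certificate for $X$ with deficit at most $k$. There are a set $T$ with $|T|\le2k$ and a bijection $\sigma:T\to X(T)$ such that*

- *(a) $\pi_a=\beta_a$ for all $a\notin T$;*
- *(b) in $H^\sigma$, the prices $\pi$ support the allocation that equals $\sigma$ on $T$ and $X$ elsewhere.*

*Proof.* The integers $\pi_a-\beta_a$ are nonnegative and sum to at most $k$. The same holds for the integers $\pi_{X(a)}-\beta_a$: they are nonnegative by (1), and they have the same sum because $X$ is a permutation. Let $T$ contain the agents for whom at least one of the two is positive. Then $|T|\le2k$, and
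$$\pi_a=\beta_a=\pi_{X(a)}\qquad\text{for all }a\notin T.\tag{2}$$

Delete the arcs of $X$ with tail in $T$. The cycles meeting $T$ break into paths, possibly single vertices, each starting in $X(T)$ and ending in $T$. Let $\sigma(t)$ be the start of the path ending at $t$. This is a bijection, and $\pi_{\sigma(t)}=\pi_t$ by (2).

It remains to check (1) in $H^\sigma$, with budgets equal to prices. For $a\notin T$, the inequalities are those of the original certificate. For $t\in T$, the only arc to check is $(t,\sigma(t))$, which is not strict and joins houses of equal price. ∎

## 4 Finding an allocation of low instability

We solve the following problem.

> **Near Strong Core (NSC)**
>
> **Input:** A market $H$ with partial orders, a set $F\subseteq E$ of forbidden arcs, and an integer $k\ge0$.
>
> **Task:** Find an allocation $X$ avoiding $F$ with $\iota(X)\le k$, or report that none exists.

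As in [19], an arc can be forced by forbidding the other arcs with the same tail.

Lemma 3.4 suggests guessing $T$ and $\sigma$ and computing a strong core allocation of $H^\sigma$. With partial orders, however, the choice of that allocation matters. Two incomparable houses can leave an agent willing to join very different deviations. We resolve this by choosing an allocation with the highest possible supporting prices.

### 4.1 The Highest Supporting Prices

**Lemma 4.1.** *Given $H$, $F$ and $u\in[2n]^N$, let $\mathcal P$ be the set of vectors $\pi\in[2n]^N$ with $\pi\le u$ that support some allocation avoiding $F$. If $\mathcal P\neq\emptyset$, it has a coordinatewise greatest element. In polynomial time we can find this element and a supported allocation avoiding $F$, or conclude that $\mathcal P=\emptyset$.*

*Proof.* For a vector $\pi$, let $E(\pi)$ consist of the arcs $(a,c)\in E\setminus F$ such that $\pi_b\ge\pi_a$ for each acceptable $b\succeq_a c$, and $\pi_b>\pi_a$ for each $b\succ_a c$. An allocation lies in $E(\pi)$ exactly when it avoids $F$ and is supported by $\pi$.

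Compute the blocks, and start each block $S$ at the common price $\min_{a\in S}u_a$. While some block $S$ admits no allocation of $H_{|S}$ within $E(\pi)$, lower its price by one. Stop with failure if a price reaches zero. There are at most $2n^2$ iterations.

We claim that $\pi\ge\pi'$ holds throughout, for every $\pi'\in\mathcal P$. It holds initially by Lemma 3.3. Let $\pi'$ support $X'$, where $X'$ avoids $F$. Suppose that $\pi\ge\pi'$, with equality on a block $S$. Then each arc of $E(\pi')$ with tail in $S$ also lies in $E(\pi)$. By Lemma 3.3, $X'$ restricts to an allocation of $H_{|S}$ within $E(\pi)$. So the price of $S$ is not lowered, which proves the claim.

Failure therefore implies $\mathcal P=\emptyset$. Otherwise, the allocations of the blocks together form an allocation within $E(\pi)$. The final $\pi$ then lies in $\mathcal P$ and is its greatest element. ∎

### 4.2 Algorithm for NSC

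> **Algorithm NSC**
>
> 1. Enumerate all choices of
>    - a set $T\subseteq N$ with $|T|\le 2k$;
>    - injections $\sigma,\xi:T\to N$ with $\sigma(T)=\xi(T)$ and $(t,\xi(t))\in E\setminus F$ for all $t\in T$;
>    - bounds $u_t\in[2n]$ for $t\in T$, with $u_a=2n$ for $a\notin T$.
> 2. For each choice, apply Lemma 4.1 to $H^\sigma$ and $u$. Force the arcs $(t,\sigma(t))$, and forbid the arcs of $F$ with tail outside $T$.
> 3. If this yields an allocation $Y$, let $Z$ equal $\xi$ on $T$ and $Y$ elsewhere. If $\iota(Z)\le k$, return $Z$.
> 4. If no choice succeeds, report that there is no solution.

**Theorem 4.2.** *Algorithm NSC is correct and runs in $n^{O(k+1)}$ time.*

*Proof.* There are at most $(2n^4+1)^{2k}$ choices. Each takes polynomial time, as $\iota(Z)$ is computed by a maximum-weight matching. Since $Y(T)=\sigma(T)=\xi(T)$, each $Z$ is an allocation of $H$ avoiding $F$. Thus every output is a solution.

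Suppose that a solution $X$ exists. By Theorem 3.2, it has a certificate $(\pi,\beta)$ with entries in $[2n]$ and deficit at most $k$. Take $T$ and $\sigma$ from Lemma 3.4, and consider the choice with $\xi(t)=X(t)$ and $u_t=\pi_t$ for $t\in T$.

By Lemma 3.4(b), $\pi$ belongs to the set $\mathcal P$ of step 2. That step therefore returns an allocation $Y$ supported by prices $\pi^*$ with $\pi\le\pi^*\le u$. In particular, $\pi^*_t=\pi_t$ for $t\in T$. Define
$$\beta^*_a=\pi^*_a\quad(a\notin T),\qquad\qquad \beta^*_t=\beta_t\quad(t\in T).$$

We claim that $(\pi^*,\beta^*)$ is a certificate for $Z$ in $H$. Clearly $\beta^*\le\pi^*$.

- An agent $a\notin T$ has the same preferences in $H$ and $H^\sigma$, and $Z(a)=Y(a)$. So (1) holds for $a$ because $\pi^*$ supports $Y$.
- An agent $t\in T$ has the same house and budget as in the certificate for $X$. No price has decreased, so (1) holds for $t$ as well.

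The deficit is $\sum_{t\in T}(\pi_t-\beta_t)\le k$. By Theorem 3.2, $\iota(Z)\le k$, so the algorithm returns a solution. ∎

### 4.3 Lower Bounds

The exponent must grow linearly with $k$.

**Theorem 4.3 (⋆).**

- *(a) NSC is W[2]-hard with parameter $k$. Unless the Exponential Time Hypothesis fails, it has no $\varphi(k)\,n^{o(k)}$-time algorithm for any computable $\varphi$.*
- *(b) NSC is NP-hard for weak orders.*

*Both statements hold without forbidden arcs.*

Low instability guarantees that few agents cover all blocking cycles. Asking only for such a cover, as Question 1 does, is much harder.

**Theorem 4.4 (⋆).** *For every fixed $\varepsilon\in(0,1)$, it is NP-hard to distinguish between the following two kinds of markets with weak orders:*

- *(i) some allocation has a single agent lying on all its blocking cycles;*
- *(ii) every allocation has at least $n^{1-\varepsilon}$ vertex-disjoint blocking cycles of length two.*

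*In particular, for each fixed $k\ge1$ it is NP-hard to decide whether $k$ agents can cover all blocking cycles of some allocation.*

**Remark 1.** If deviations in Question 2 are restricted to single cycles, the problem is coNP-hard already for two strict improvers. Appendix A.3 gives the short reduction.

## 5 A mechanism for all markets

A *mechanism* assigns an allocation to each market on $N$. It is *group-strategyproof* if no coalition can misreport so that every member receives a house it strictly prefers. This is the notion of [19], also called weak group-strategyproofness. Restricting it to single agents gives *strategyproofness*.

An allocation $X'$ *improves on* $X$ if some agent prefers $X'$ to $X$ and, for every agent $a$, each house preferred to $X'(a)$ is also preferred to $X(a)$. We call $X$ *efficient* if no allocation improves on it. For weak orders this is Pareto-efficiency.

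A market $H'$ is a *$p$-improvement* of $H$ if the preferences of $p$ are unchanged, all comparisons between houses other than $p$ are unchanged, and
$$p\succ_a b\ \Rightarrow\ p\succ'_a b,\qquad\qquad b\succ'_a p\ \Rightarrow\ b\succ_a p$$
for all $a,b$. A mechanism *respects* this improvement if $p$ does not prefer its outcome in $H$ to its outcome in $H'$.

**Theorem 5.1.** *There is a polynomial-time mechanism, defined for all markets with partial orders, that*

- *(a) selects an efficient core allocation;*
- *(b) selects from the strong core whenever it is nonempty;*
- *(c) is group-strategyproof;*
- *(d) respects every improvement between markets with weak orders, and every improvement leading to a market with nonempty strong core.*

### 5.1 Weak Orders

We first construct a mechanism $g$ for weak orders. As in [2, 11], agents stay in the market after trading. As in [12, 15], incentives follow from the order of moves being irrelevant. We obtain this independence by contracting cycles, as in the optimum branching algorithm [7].

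Fix a linear order on $N$. At any time, each agent still present holds one house. Let $\mathrm{top}(a)$ be the set of $a$'s best houses among those still present. The present agents are partitioned into *groups*, each of which is a single *fresh* agent or a *cluster*. Initially all agents are fresh and hold their own houses.

A fresh agent $a$ points to the first house in $\mathrm{top}(a)$. A cluster $K$ takes the lexicographically first pair $(a,h)$ such that $a\in K$, $h\in\mathrm{top}(a)$, and $h$ is held outside $K$. It points to $h$, or has no pointer if there is no such pair. A pointer to a house leads to the group holding it.

The following moves are applied until no agent remains.

- **Remove.** A cluster without a pointer leaves with the houses it holds.
- **Merge.** A cycle of pointers consisting only of clusters becomes one cluster.
- **Trade.** On a cycle of pointers containing a fresh agent, each group receives the house it points to. Every agent in these groups then becomes a one-element cluster.

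During a trade, a cluster $K$ with pair $(a,h)$ rearranges its houses as follows. Let $a_0$ hold the house that $K$ gives away. Take the lexicographically first path $a_0,\dots,a_j=a$ in $K$ along which $a_{i+1}$ holds a house in $\mathrm{top}(a_i)$. Each $a_i$ with $i<j$ takes the house of $a_{i+1}$, and $a$ takes $h$.

**Lemma 5.2 (⋆).** *The procedure is well defined and ends after $O(n^2)$ moves. Its outcome $g(H)$ does not depend on their order. On weak orders:*

- *(a) $g(H)$ is an efficient core allocation;*
- *(b) $g$ is group-strategyproof;*
- *(c) $g$ respects improvements;*
- *(d) if all best houses of the agents in a set $S$ lie in $S$, and can be assigned so that each member gets one, then $g$ gives each member a best house and agrees with $g(H_{|N\setminus S})$ outside $S$.*

### 5.2 Partial Orders

Call an absorbing set $S$ of the digraph of undominated arcs *settled* if $H_{|S}$ has an allocation consisting of such arcs.

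The *depth* of a house for agent $a$ is the largest size of a $\succ_a$-chain of houses above it. To *flatten* a market, let each agent rank houses by increasing depth. This gives weak orders and preserves all strict comparisons. The best houses of an agent after flattening are the heads of its undominated arcs.

> **Mechanism $f$**
>
> 1. While the current submarket has a settled set $S$, fix an allocation of undominated arcs on $S$ and delete $S$. If the strong core of $H$ is nonempty, take these allocations from one strong core allocation.
> 2. Flatten the remaining submarket and apply $g$.

Flattening at the outset would not work. Suppose that $q$ prefers $x$ to $y$ and finds its own house incomparable with both. Let $x$ accept only its own house, and let $y$ have preferences $q\succ y$. The strong core swaps $q$ with $y$, but flattening makes $y$ unacceptable to $q$.

*Proof of Theorem 5.1.* Distinct settled sets are disjoint, and deleting one does not change the undominated arcs of agents in another. Hence the deleted sets, their undominated arcs, and the remaining submarket do not depend on the order of deletion. Since flattening preserves strict comparisons, step 2 assigns only acceptable houses. Both steps take polynomial time.

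**(b)** If the strong core is nonempty, we can compute a member of it by [19] or Theorem 4.2. By Lemma 3.3, every absorbing set encountered is settled by that allocation. So step 1 outputs it.

**(a)** Let $X=f(H)$. Suppose that a cycle of strict arcs contains an agent deleted in step 1. The first such agent receives an undominated house while all houses of the cycle are present, a contradiction. A cycle of strict arcs among the remaining agents contradicts Lemma 5.2(a). So $X$ is in the core.

Suppose that $X'$ improves on $X$. On the first deleted set $S$, it must use undominated arcs. Hence $X'(S)=S$, and nobody in $S$ prefers $X'$. By induction the same holds for every deleted set. For each remaining agent $a$, a chain above $X'(a)$ is also a chain above $X(a)$. Thus no depth increases, and one decreases. This contradicts the efficiency of $g$.

**(c)** Suppose that a coalition $C$ changes $H$ into $H'$, and that all its members prefer $X'=f(H')$ to $X=f(H)$. Delete settled sets disjoint from $C$ for as long as possible. These deletions are the same in both markets. Let $M\supseteq C$ be the set that remains, so $X(M)=X'(M)=M$.

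A settled set of $H_{|M}$ would contain a member of $C$. That agent's house in $X$ would be undominated in $M$, so it could not gain. Hence $H_{|M}$ has no settled set, and $X$ agrees on $M$ with $g(\bar H)$, where $\bar H$ is the flattening of $H_{|M}$.

If $H'_{|M}$ has no settled set either, then $C$ manipulates $g$ at $\bar H$, contradicting Lemma 5.2(b).

Otherwise, let $S$ be a settled set of $H'_{|M}$. It meets $C$, and $X'$ allocates it along undominated arcs. In $\bar H$, let each $c\in C\cap S$ report $X'(c)$ as its unique best house. Now $S$ satisfies the hypothesis of Lemma 5.2(d), so each such $c$ receives $X'(c)$. Thus $C\cap S$ manipulates $g$, again a contradiction.

**(d)** On weak orders, Lemma 5.2(d) shows that every agent is indifferent between the outcomes of $f$ and $g$. So Lemma 5.2(c) applies.

Now let $H'$ be a $p$-improvement of $H$ with nonempty strong core. Delete settled sets of $H'$ avoiding $p$ for as long as possible, leaving $M$. Each deleted agent prefers some then-present house to $p$ in $H'$, and hence in $H$. Its undominated arcs are therefore the same in both markets. So these deletions are also valid in $H$, where $p$ consequently receives a house in $M$. In $H'$, the next settled set exists and contains $p$, who receives a house undominated in $M$. ∎

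### 5.3 Ma's Axioms Do Not Imply Core Selection

With strict preferences, core selection follows from individual rationality, efficiency and strategyproofness [14]. With ties it is a separate requirement.

**Theorem 5.3.** *For eight agents, there is an individually rational, Pareto-efficient and strategyproof mechanism on all weak orders that sometimes selects an allocation outside the core.*

*Proof.* Split the agents into two *sides* $\{a_i,c_i,e_i,y_i\}$, for $i=1,2$. Call side $i$ *special* if it reports
$$a_i: y_i\succ a_{3-i}\succ c_i\succ a_i,\qquad c_i: a_i\succ c_i,\qquad e_i: y_i\succ e_i,\qquad y_i:\{a_i,e_i\}\succ y_i.$$
Let $A_i$ swap $a_i$ with $y_i$ and leave $c_i,e_i$ in place. Let $B_i$ swap $a_i$ with $c_i$ and $e_i$ with $y_i$.

Let $g^+$ be $g$ on the whole market, with $a_1,a_2$ first in the order. If side $i$ is special, then $g^+$ produces $A_i$ on it, whatever the other side reports. Let $g^-$ be $g$ on the submarket of one side, with $e_i$ first. On a special side it produces $B_i$.

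Define the mechanism as follows.

- If neither side is special, use $g^+$.
- If only side $i$ is special, use $A_i$ there and $g^-$ on the other side.
- If both sides are special, use $B_1\cup B_2$.

Fix an agent and the reports of all others. If the opposite side is special, the agent's house is always given by $g^-$. Otherwise it is always given by $g^+$. So the mechanism is strategyproof.

Efficiency is clear in the first case. In the second, a Pareto improvement must leave house $y_i$ with $a_i$. This successively fixes the houses of $e_i$, $y_i$ and $c_i$, and $g^-$ is efficient on the other side. In the third case, $e_i$ and $c_i$ have their unique best houses for both $i$, which fixes the houses of $y_i$ and $a_i$.

However, in $B_1\cup B_2$ both $a_1$ and $a_2$ strictly prefer to swap their own houses. ∎

## 6 Conclusion

For each fixed bound on the number of agents who can gain from a deviation, an allocation meeting that bound can be found in polynomial time whenever one exists. Bounding only the number of agents needed to cover the blocking cycles is intractable. Group-strategyproof selection from the strong core extends to an efficient core mechanism on all markets with partial orders. By Example 1, no core mechanism can also minimize instability.

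Two questions remain. Is NSC fixed-parameter tractable for weak orders? Can a mechanism with properties (a)–(c) of Theorem 5.1 respect all improvements between markets with partial orders?

## Appendix A: Additional material for Section 4

### A.1 Proof of Theorem 4.3

**(a)** Hitting Set, parameterized by solution size $k$, is W[2]-hard. Under the Exponential Time Hypothesis, it cannot be solved in $\varphi(k)\,s^{o(k)}$ time on inputs of size $s$ [5]. Given a family of nonempty sets, we build a market of polynomial size whose minimum instability equals the minimum size of a hitting set.

For each element $e$, create agents $e,\ell_e,\ell'_e,m_e$. For each set $S$, create a *set agent* $S$ and agents $c_{S,e}$ for $e\in S$. The acceptable houses are ranked as follows.

- Agent $e$ is indifferent among $e,\ell_e,\ell'_e$.
- Agents $\ell_e$ and $\ell'_e$ prefer $m_e$ to their own houses.
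- Agent $m_e$ is indifferent among its own house and those of all set agents.
- Agent $c_{S,e}$ is indifferent between its own house and $S$.
- Agent $S$ prefers the houses $e$ and $c_{S,e}$, for all $e\in S$, to its own. Among these houses, its only comparisons are $c_{S,e}\succ_S e'$ for $e'\in S\setminus\{e\}$.

Let $X$ be any allocation. Put $e(S)=e$ if $X(S)=c_{S,e}$, and otherwise choose $e(S)\in S$ arbitrarily. In both cases $(S,e(S))\in E_{[\succeq X]}$. The elements $e(S)$ form a hitting set $R$.

For each $e\in R$, choose a set $S$ with $e(S)=e$ and an agent $\ell\in\{\ell_e,\ell'_e\}$ not receiving $m_e$. Then $S\to e\to\ell\to m_e\to S$ is a blocking cycle. These cycles are disjoint, so $\iota(X)\ge|R|$.

Conversely, given a hitting set $R$, choose $e(S)\in S\cap R$. Swap each $S$ with $c_{S,e(S)}$, and leave all other agents in place. The strict arcs are exactly $(\ell_e,m_e)$ and $(\ell'_e,m_e)$, and a deviation uses at most one for each $e$. A cycle using one must pass through $e$ and enter it from a set agent $S$. This requires $e=e(S)\in R$. Hence the instability is at most $|R|$.

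**(b)** We reduce from the NP-hard problem of finding a largest family of disjoint sets among given triples over a ground set $V$. Add all singletons to the family of triples, obtaining $\mathcal F$.

For each $S\in\mathcal F$, create three *sellers*, who are indifferent among all houses, and four *buyers* who want any of these three houses. Label $|S|$ of the sellers with the elements of $S$. For each $e\in V$, add a buyer who wants any house labelled $e$. Each buyer ranks its wanted houses equally, then its own, then the rest.

An allocation satisfies a set of buyers that can be matched to wanted houses, and swaps realize every such matching. Its instability is the maximum number of unsatisfied buyers that can be matched to wanted houses. By augmenting, we may assume that the satisfied buyers come from a maximum matching. Such a matching uses all sellers.

Suppose that $j_S$ sellers of $S$ serve element buyers. Then $1+j_S$ buyers of $S$ are unsatisfied, and $\min(3,1+j_S)$ of them can be matched. In addition, every unsatisfied element buyer can be matched to the labelled seller of its singleton. Since there are $|V|-\sum_S j_S$ such buyers, the instability is
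$$|\mathcal F|+|V|-|\{S:j_S=3\}|.$$
The sets with $j_S=3$ are disjoint triples, and every family of disjoint triples can be realized. ∎

### A.2 Proof of Theorem 4.4

Let $G$ be a graph whose vertices are partitioned into cliques $V_1,\dots,V_r$, each of size at least two. Deciding whether $G$ has an independent set of size $r$ is NP-hard.

**Construction.** Take $t\ge2$ copies of the following set of agents:

- *hubs* $g_0,\dots,g_r$, and two agents $y,z$;
- an agent $z_e$ for each edge $e$;
- agents $x_{v,e}$ and $y_{v,e}$ for each edge $e$ and endpoint $v$.

For each $v\in V_i$, arrange the agents $x_{v,e}$ as the inner vertices of a path $P_v$ from $g_{i-1}$ to $g_i$. Add an arc from $g_r$ to the hub $g_0$ of the next copy, cyclically. These arcs form the *backbone*.

Each backbone agent ranks its out-neighbours in the backbone equally and first. The second choice of $x_{v,e}$ is $y_{v,e}$, and that of $g_r$ is $z$. Each backbone agent ranks its own house directly after these houses. The other preferences, for $e=uv$, are
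$$y_{v,e}: x_{v,e}\succ z_e\succ y_{v,e},\qquad z_e:\{y_{u,e},y_{v,e}\}\succ z_e,$$
$$z:\{g_r,y\}\succ z,\qquad y:z\succ y.$$

**Suppose that $G$ has an independent set $I$ of size $r$.** Trade along the backbone cycle that uses $P_v$, for $v\in I$, in every copy. Swap $x_{v,e}$ with $y_{v,e}$ for $v\notin I$, and $y_{v,e}$ with $z_e$ for $v\in I$. Swap $y$ with $z$, and leave the other agents in place. As $I$ is independent, this is an allocation $X$.

The only arcs of $E_{[\succeq X]}$ leaving the backbone are $(x_{v,e},y_{v,e})$ with $v\notin I$. The only such arc out of $y_{v,e}$ then leads straight back. Every cycle of $E_{[\succeq X]}$ avoiding the backbone agents is a cycle of $X$. So all blocking cycles lie in the backbone, and each passes through every hub. This gives (i).

**Suppose that $G$ has no such set.** Fix an allocation $X$ and one copy. We find a blocking cycle of length two inside this copy.

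If $g_r$ does not receive its first choice, then one of $g_r,y$ keeps its own house and blocks with $z$.

Otherwise, the cycle of $X$ through $g_r$ visits all copies, and crosses ours from $g_0$ to $g_r$. If it leaves the backbone there, it uses an arc $(x_{v,e},y_{v,e})$. Then $y_{v,e}$ does not receive $x_{v,e}$, so these two agents block.

If it stays on the backbone, it follows one path $P_v$ for each clique. Two of the chosen vertices are joined by an edge $e=uv$. Neither $y_{u,e}$ nor $y_{v,e}$ receives its first choice, so one of them keeps its house and blocks with $z_e$.

Thus every allocation has $t$ disjoint blocking cycles of length two. If a copy has $s$ agents, then $t=\lceil s^{1/\varepsilon}\rceil$ gives $t\ge(st)^{1-\varepsilon}$, proving (ii). Taking $t=k+1$ proves the last assertion. ∎

### A.3 Deviations Along a Single Cycle

Given a digraph with distinct terminals $s_1,t_1,s_2,t_2$, it is NP-hard to decide whether it contains vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ [8].

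For $i=1,2$, add two new out-neighbours $w_i,w'_i$ of $t_i$. These agents prefer $s_{3-i}$ to their own houses and accept nothing else. Each original vertex is an agent indifferent among its own house and those of its out-neighbours.

In every allocation $X$, all arcs of the original agents lie in $E_{[\succeq X]}$, and none is strict. For each $i$, at least one of $w_i,w'_i$ has a strict arc to $s_{3-i}$. Hence a single cycle with two strict arcs exists exactly when the disjoint paths exist, regardless of $X$. ∎

## Appendix B: Proof of Lemma 5.2

**Invariants.** Each agent $a$ in a cluster holds a house in $\mathrm{top}(a)$. Each cluster is strongly connected under the arcs $a\to b$ for which $b$ holds a house in $\mathrm{top}(a)$. All three moves preserve these properties, so the paths needed for a trade exist. After its first trade, an agent always holds a house tied with the one it then received.

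While agents remain, either some cluster has no pointer or the pointers contain a cycle. So some move is available. Each trade reduces the number of fresh agents, and each other move reduces the number of groups. Hence there are $O(n^2)$ moves.

**Order independence.** Two distinct available moves involve disjoint sets of groups. Carrying out one leaves the holdings of the other's groups unchanged. It can only shrink their members' top sets, since each member holds or points to a top house that remains present. The houses they point to remain, so their pointers and internal arcs are unchanged. A cluster without a pointer still has none. Thus the two moves commute. By induction on the length of the longest remaining run, all complete runs have the same outcome.

**(a)** At its first trade, an agent receives a best present house while its own house is present. So the outcome is an allocation. In any coalition, a member who trades first does so while all the coalition's houses are present. So the outcome is in the core.

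The first removed cluster holds all best houses of its members, and each member holds one. Any Pareto improvement must give this cluster the same set of houses and benefits none of its members. Induction over the removed clusters proves efficiency.

**(b)** Given a coalition $C$, perform moves not involving its members for as long as possible. These moves are valid whatever $C$ reports. Let $L$ be the set of houses then present. Under any reports of $C$, all its members receive houses in $L$. Under truthful reports, the next move is a trade involving some $c\in C$, who receives a best house in $L$. This agent cannot gain.

**(c)** Let $H'$ be a $p$-improvement of $H$, and consider a state in which $p$ is fresh. Write $\mathrm{top}'$ for the top sets in $H'$. If $\mathrm{top}'(a)\neq\{p\}$, then $\mathrm{top}'(a)$ equals $\mathrm{top}(a)$ or $\mathrm{top}(a)\cup\{p\}$.

Take a move of $H'$ not involving $p$. Each agent involved holds or points to a top house other than $p$, and none of the groups involved points to $p$. Their pointers and internal arcs are therefore the same in $H$. So the move is available in $H$ and has the same effect.

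Perform a maximal sequence of such moves, leaving a set $L$ of houses. In $H$, agent $p$ receives some house in $L$. In $H'$, it trades next and receives a best house in $L$.

**(d)** Let $Y$ assign distinct best houses to the members of $S$. We perform only moves within $S$, and maintain that its present members $S'$ hold exactly the houses $Y(S')$.

Under this invariant, $Y(a)\in\mathrm{top}(a)\subseteq Y(S')$ for each $a\in S'$. So a move within $S$ is available while $S'\neq\emptyset$. Trades and merges preserve the invariant. A removed cluster $K$ holds all of $Y(K)$, and hence exactly $Y(K)$, so removals preserve it too.

Thus each member of $S$ leaves with a best house. The state then reached is the initial state for $H_{|N\setminus S}$. ∎
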